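\documentclass[reqno,11pt]{article}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{esint}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\M}{\mathscr M}
\newcommand{\1}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the duality theorem\\ for pullbacks of normed modules}
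\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gigli, Lu\v{c}i\'{c} and Pasqualetto described the dual of the pullback of a normed module as a space of weakly$^*$ measurable sections. We prove both versions of their theorem by writing down the representing section directly: it is an iterated limit of averages when the measure spaces are separable, and is given by lifting scalar functions in general.

No calculus of lifted modules and no previous description of dual modules is needed. In the separable case the argument also repairs a step of the original proof.
\end{abstract}

\bigskip

\tableofcontents

\section{Introduction}

Normed modules take the place of spaces of $1$-forms and of vector fields in Gigli's differential calculus on metric measure spaces \cite{Gigli14}. Two basic operations on them are the \emph{dual} and the \emph{pullback} under a map $\varphi\colon\Y\to\X$, and these do not commute. This is already visible when $\X$ is a point. A normed module is then a Banach space $B$ and its pullback is the Lebesgue--Bochner space $L^p(\mu_\Y;B)$, whose dual consists of maps from $\Y$ to $B'$ that in general are only weakly$^*$ measurable.

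Gigli, Lu\v{c}i\'{c} and Pasqualetto \cite{GLP22} extended this description to an arbitrary normed module $\M$ over $\X$. They attach to $\M$ a family of Banach spaces $V_x$, its \emph{fibres}, and identify the dual of the pullback with a space of sections of the dual fibres:
\begin{equation}\label{eq:main}
(\varphi^*\M)^*\cong L^q_{\sf weak}(V'_{\varphi(\star)};\mu_\Y).
\end{equation}
Their result has two versions, \cite[Theorems 3.11 and 4.19]{GLP22}, according to whether the fibres are built from partitions or from a lifting. The purpose of this note is to give a short proof of both, see Theorems \ref{thm:sep} and \ref{thm:gen}.
\medskip

We start by dividing an element of $(\varphi^*\M)^*$ by its pointwise norm. What is left is a linear map $T$, from $\M$ to functions on $\Y$, with $|Tv|\leq|v|\circ\varphi$ almost everywhere. The whole problem is to give $Tv$ a value $\lambda_y(v)$ at a point $y$, linear in $v$ and bounded by the norm of $v$ in $V_{\varphi(y)}$. The bound has to hold for all $v$ at once, whereas the hypothesis allows an exceptional set depending on $v$. In each setting one formula achieves this.
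\begin{itemize}
\item[1)] For separable measure spaces, let $E_k(x)$ and $F_j(y)$ be the cells of refining partitions of $\X$ and $\Y$, and let $T_Fv$ be the conditional average of $Tv$ on the set $F$ given $\varphi$. This is a function on $\X$, and we take
\[
\lambda_y(v)\coloneqq\lim_{j\to\infty}\lim_{k\to\infty}\fint_{E_k(\varphi(y))}T_{F_j(y)}v\,\d\mu_\X.
\]
As $|T_Fv|\leq|v|$, the bound is Jensen's inequality, and it holds at every point. Martingale convergence identifies the limit. See Section \ref{se:sep}.
\item[2)] For general $\sigma$-finite spaces the statement provides a lifting $\ell_\Y$, and we take
\[
\lambda_y(v)\coloneqq\ell_\Y(Tv)(y).
\]
The bound is the monotonicity of $\ell_\Y$. See Section \ref{se:gen}.
\end{itemize}
The remaining steps are common to the two cases and are carried out in Section \ref{se:sections}. Apart from the definitions, we use only the Radon--Nikod\'ym, Hahn--Banach and martingale convergence theorems.

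Let us compare this with earlier work. For a single Banach space, formula 2) is the classical way of representing an operator through a lifting, see \cite{IT69}. It also appears at the end of the proof of \cite[Theorem 4.19]{GLP22}. There it is derived from the lifting of morphisms, the description of the pullback of a lifted module by sections, the commutation of liftings with pullbacks and the computation of the fibres of the lifted module $\ell L^\infty$. Taking the formula as a definition removes all of these steps.

In the separable case, the idea of defining a functional where certain limits exist and then extending it comes from \cite[Theorem 3.9]{GLP22}. The maps $T_F$ are a variant of those used in \cite[Appendix B]{GLP22} for a different purpose, a weak$^*$ density result. What is new is formula 1), which combines the two. It needs no precise representative of the pointwise norm of the functional, and no relation between the partitions of $\X$ and those of $\Y$.

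\bigskip

The two appendices contain complements and are not needed for the proof of \eqref{eq:main}.
\begin{itemize}
\item[A)] The proof of \cite[Theorem 3.11]{GLP22} uses plain averages of $Tv$ over the cells of $\Y$. We show by an example that these may fail to define a functional on the fibre, at every point.
\item[B)] Iterating the idea behind 1) transfinitely proves both theorems with no separability assumption and no lifting on $\Y$.
\end{itemize}
We know of no proof of \eqref{eq:main} other than the one in \cite{GLP22}. For related representations of modules and of their duals by sections we refer to \cite{Gut93,DMLP21,LPV24}.

\section{Modules and their sections}\label{se:sections}

Throughout the paper we assume that:
\begin{itemize}
\item[-] $(\X,\Sigma_\X,\mu_\X)$ and $(\Y,\Sigma_\Y,\mu_\Y)$ are $\sigma$-finite measure spaces,
\item[-] $\varphi\colon\Y\to\X$ is measurable and $\varphi_*\mu_\Y=\mu_\X$,
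\item[-] either $p,q\in(1,\infty)$ are conjugate exponents and $r=1$, or $p=q=r=\infty$,
\item[-] $\M$ is an $L^p(\mu_\X)$-normed module.
\end{itemize}

\subsection{Duals and pullbacks}

We follow the definitions in \cite{Gigli14,GLP22}. An \emph{$L^p(\mu)$-normed module} is an $L^\infty(\mu)$-module $\mathscr N$ with a subadditive map $|\cdot|\colon\mathscr N\to L^p(\mu)^+$ such that $|fW|=|f||W|$ and $W\mapsto\||W|\|_{L^p(\mu)}$ is a complete norm. For $p=\infty$ one also asks that bounded sequences can be glued along countable partitions. An \emph{isomorphism} is an $L^\infty(\mu)$-linear bijection that preserves $|\cdot|$.

The \emph{dual} $\mathscr N^*$ is the space of continuous $L^\infty(\mu)$-linear maps $L\colon\mathscr N\to L^r(\mu)$, with
\[
|L|\coloneqq\esssup\big\{L(W)\,:\,|W|\leq1\big\}.
\]
It is an $L^q(\mu)$-normed module. For $p<\infty$ this is in \cite[Section 1.2]{Gigli14}. For $p=\infty$ it is immediate, as $\||L|\|_{L^\infty(\mu)}$ is the operator norm and functionals are glued by glueing their values. Testing with $\pm W/(|W|+\eps)$ shows that $|L|$ is the least $g\geq0$ such that $|L(W)|\leq g|W|$ for all $W$.

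The \emph{pullback} $\varphi^*\M$ is the $L^p(\mu_\Y)$-normed module generated by the image of a linear map $\varphi^*\colon\M\to\varphi^*\M$ with $|\varphi^*v|=|v|\circ\varphi$. For all our exponents, `generated' amounts to the density of the vector space $\mathscr G$ of those $W$ for which there are a countable measurable partition $(F_n)$ of $\Y$ and elements $v_n\in\M$ with $\1_{F_n}W=\1_{F_n}\varphi^*v_n$ for every $n$.

The next fact is standard, cf.\ \cite[Proposition 1.6.3]{Gigli14}. We include its proof.

\begin{lemma}\label{le:ext}
Let $g\in L^q(\mu_\Y)^+$ and let $S\colon\M\to L^r(\mu_\Y)$ be linear, with $|Sv|\leq g\,|v|\circ\varphi$ for all $v\in\M$. Then there is exactly one $L\in(\varphi^*\M)^*$ such that $L(\varphi^*v)=Sv$ for all $v\in\M$, and it satisfies $|L|\leq g$.
\end{lemma}
\begin{proof}
For $W\in\mathscr G$ as above, $L(W)$ has to be the function equal to $Sv_n$ on $F_n$. If $(F'_m)$ and $(v'_m)$ also describe $W$, then $|Sv_n-Sv'_m|\leq g|\varphi^*v_n-\varphi^*v'_m|=0$ on $F_n\cap F'_m$. So $L$ is well defined on $\mathscr G$, and it is linear by passing to common refinements. Moreover $|L(W)|\leq g|W|$ and $L(\1_FW)=\1_FL(W)$ for $F\in\Sigma_\Y$. By H\"older's inequality $L$ has a unique continuous extension from $\varphi^*\M$ to $L^r(\mu_\Y)$, which keeps these two properties. It is $L^\infty(\mu_\Y)$-linear because simple functions are dense in $L^\infty(\mu_\Y)$.
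\end{proof}

\subsection{Weakly measurable sections}

The two constructions of fibres that we shall meet are instances of the following notion.

\begin{definition}[System of fibres]\label{def:fibres}
A system of fibres for $\M$ assigns to each $x\in\X$ a Banach space $V_x$, a linear subspace $\mathscr D_x\subset\M$ and a linear map $\iota_x\colon\mathscr D_x\to V_x$, so that for every $v\in\M$
\[
v\in\mathscr D_x\quad\text{and}\quad\|\iota_xv\|=|v|(x)\qquad\text{for $\mu_\X$-a.e.\ $x$.}
\]
\end{definition}

Fix such a system. The \emph{test vector} associated with $v\in\M$ is $\bar v(y)\coloneqq\iota_{\varphi(y)}v$, set to $0$ where $v\notin\mathscr D_{\varphi(y)}$. Changing test vectors on null sets affects none of the definitions below, which are those of \cite[Section 2.2]{GLP22}.

A section $y\mapsto\omega(y)\in V'_{\varphi(y)}$ is \emph{weakly measurable} if, for each $v\in\M$, the function $\langle\omega,\bar v\rangle$ agrees a.e.\ with a measurable one. Two such sections are identified if for each $v$ these functions agree a.e.; the null set may depend on $v$. The \emph{pointwise norm} of $\omega$ is
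\[
|\omega|\coloneqq\esssup_\sigma\,\langle\omega,\sigma\rangle,
\]
where $\sigma$ ranges over the finite sums $\sum_if_i\bar v_i$, with $f_i\colon\Y\to\R$ measurable, such that $\|\sigma(y)\|\leq1$ for all $y$. The classes with $|\omega|\in L^q(\mu_\Y)$ form the $L^\infty(\mu_\Y)$-module $L^q_{\sf weak}(V'_{\varphi(\star)};\mu_\Y)$.

Let $\omega$ be in this module. Choosing $\sigma=\pm\bar v/(|v|\circ\varphi+\eps)$, set to $0$ on a suitable null set, and letting $\eps\downarrow0$ we get $|\langle\omega,\bar v\rangle|\leq|\omega|\,|v|\circ\varphi$ a.e. Hence Lemma \ref{le:ext} defines a map
\begin{equation}\label{eq:I}
\mathcal I\colon L^q_{\sf weak}(V'_{\varphi(\star)};\mu_\Y)\to(\varphi^*\M)^*,\qquad\mathcal I(\omega)(\varphi^*v)=\langle\omega,\bar v\rangle,
\end{equation}
with $|\mathcal I(\omega)|\leq|\omega|$. This map is $L^\infty(\mu_\Y)$-linear, and it is injective by the way sections are identified.

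\subsection{Reduction to pointwise evaluation}

Call a linear map $T\colon\M\to L^p(\mu_\Y)$ \emph{dominated} if $|Tv|\leq|v|\circ\varphi$ a.e.\ for every $v\in\M$.

\begin{proposition}\label{prop:crit}
Suppose that for every dominated $T$ there are linear functionals $\lambda_y$, $y\in\Y$, defined on linear subspaces $\mathscr W_y\subset\mathscr D_{\varphi(y)}$, such that:
\begin{itemize}
\item[\rm a)] $|\lambda_y(v)|\leq\|\iota_{\varphi(y)}v\|$ for every $y\in\Y$ and every $v\in\mathscr W_y$,
\item[\rm b)] for every $v\in\M$ we have $v\in\mathscr W_y$ and $\lambda_y(v)=Tv(y)$ for $\mu_\Y$-a.e.\ $y$.
\end{itemize}
Then $L^q_{\sf weak}(V'_{\varphi(\star)};\mu_\Y)$ is an $L^q(\mu_\Y)$-normed module and $\mathcal I$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $L\in(\varphi^*\M)^*$ and let $g\colon\Y\to[0,\infty)$ be a measurable representative of $|L|$. Put $Tv\coloneqq L(\varphi^*v)/g$ on $\{g>0\}$ and $Tv\coloneqq0$ elsewhere. Then $T$ is dominated and $L(\varphi^*v)=g\,Tv$.

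By a), $\lambda_y$ factors through $\iota_{\varphi(y)}$, and the Hahn--Banach theorem gives $\eta(y)\in V'_{\varphi(y)}$ of norm at most $1$ with $\eta(y)\circ\iota_{\varphi(y)}=\lambda_y$ on $\mathscr W_y$. Set $\omega\coloneqq g\eta$. By b), for every $v$ we have $\langle\omega,\bar v\rangle=L(\varphi^*v)$ a.e., so $\omega$ is weakly measurable. Since $\|\omega(y)\|\leq g(y)$ for all $y$, we have $|\omega|\leq|L|$. Thus $\omega\in L^q_{\sf weak}(V'_{\varphi(\star)};\mu_\Y)$, $\mathcal I(\omega)=L$ and
\[
|\omega|\leq|L|=|\mathcal I(\omega)|\leq|\omega|.
\]
So $\mathcal I$ is an $L^\infty(\mu_\Y)$-linear bijection that preserves pointwise norms. All the axioms of a normed module, completeness included, pass from its target to its domain.
\end{proof}

\section{The case of separable measure spaces}\label{se:sep}

In this section we assume in addition that:
\begin{itemize}
\item[-] $p,q\in(1,\infty)$,
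\item[-] $\X$ and $\Y$ are separable, with dense sequences $(A_n)\subset\Sigma_\X$ and $(B_n)\subset\Sigma_\Y$.
\end{itemize}
Here \emph{dense} means that every set of finite measure is approximated arbitrarily well, in the measure of the symmetric difference, by terms of the sequence. By $\sigma$-finiteness, a dense sequence generates the $\sigma$-algebra up to null sets, and its terms of finite measure cover almost all of the space.

\subsection{The fibres of \texorpdfstring{$\M$}{M}}

We use martingale convergence in the following form, see \cite[Theorem 14.2]{Wil91}.

\begin{theorem}[L\'evy--Doob]\label{thm:mart}
Let $\nu$ be a finite measure and $(\mathcal F_j)$ an increasing sequence of $\sigma$-algebras of measurable sets. If $f\in L^1(\nu)$ has a representative measurable with respect to $\sigma(\bigcup_j\mathcal F_j)$, then $\E[f|\mathcal F_j]\to f$ holds $\nu$-a.e.
\end{theorem}

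Let $E_k(x)$ be the cell containing $x$ of the partition generated by $A_1,\ldots,A_k$, and let $F_j(y)$ be the cell containing $y$ of the partition generated by $B_1,\ldots,B_j$. Put
\[
P_kh(x)\coloneqq\fint_{E_k(x)}h\,\d\mu_\X,
\]
with value $0$ if the cell has measure $0$ or $\infty$. Theorem \ref{thm:mart}, applied on each $A_n$ of finite measure, gives
\begin{equation}\label{eq:diff}
P_kh\to h\quad\mu_\X\text{-a.e.,}\qquad\text{for every }h\in L^1(\mu_\X)\cup L^p(\mu_\X).
\end{equation}

The fibres of \cite[Section 3.2.1]{GLP22} are defined as follows. Let $\M_x$ be the set of $v\in\M$ for which $P_k(|v|^p)(x)$ has a finite limit. On its linear span $\tilde\M_x$ consider the seminorm
\[
\|v\|_x\coloneqq\inf\bigg\{\sum_{i=1}^n\lim_{k\to\infty}P_k(|v_i|^p)(x)^{1/p}\;:\;n\in\N,\ v_i\in\M_x,\ v=\sum_{i=1}^nv_i\bigg\}.
\]
Then $\hat\M_x$ is the Hausdorff completion of $(\tilde\M_x,\|\cdot\|_x)$ and $\iota_x\colon\tilde\M_x\to\hat\M_x$ is the canonical map. Minkowski's inequality on each cell yields
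\begin{equation}\label{eq:mink}
\limsup_{k\to\infty}P_k(|v|^p)(x)^{1/p}\leq\|v\|_x=\|\iota_xv\|\qquad\text{for every }x\in\X\text{ and }v\in\tilde\M_x.
\end{equation}
For $v\in\M_x$ the trivial decomposition shows that equality holds. By \eqref{eq:diff} we thus have a system of fibres, with $V_x=\hat\M_x$ and $\mathscr D_x=\tilde\M_x$.

\subsection{The dual of the pullback}

\begin{theorem}\label{thm:sep}
Under the assumptions of this section, $L^q_{\sf weak}(\hat\M'_{\varphi(\star)};\mu_\Y)$ is an $L^q(\mu_\Y)$-normed module and the map $\mathcal I$ in \eqref{eq:I} is an isomorphism of it onto $(\varphi^*\M)^*$.
\end{theorem}
\begin{proof}
We apply Proposition \ref{prop:crit}. Let $T$ be dominated, and let $\nu\coloneqq\rho\mu_\Y$ with $\rho\in L^1\cap L^\infty(\mu_\Y)$ strictly positive. This finite measure has the same null sets as $\mu_\Y$, and $L^p(\mu_\Y)\subset L^1(\nu)$. For $F\in\Sigma_\Y$ and $v\in\M$ put
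\[
m_F\coloneqq\frac{\d\varphi_*(\1_F\,\nu)}{\d\mu_\X},\qquad T_Fv\coloneqq\frac1{m_F}\,\frac{\d\varphi_*(\1_F\,Tv\,\nu)}{\d\mu_\X},
\]
with $T_Fv\coloneqq0$ on $\{m_F=0\}$. As $T$ is dominated, the last density is at most $|v|m_F$ in modulus. Hence $T_F\colon\M\to L^p(\mu_\X)$ is linear and
\begin{equation}\label{eq:TF}
|T_Fv|\leq|v|,\qquad\int_{F\cap\varphi^{-1}(E)}(T_Fv)\circ\varphi\,\d\nu=\int_{F\cap\varphi^{-1}(E)}Tv\,\d\nu\quad\text{for all }E\in\Sigma_\X.
\end{equation}
We define
\begin{equation}\label{eq:formula}
\lambda_y(v)\coloneqq\lim_{j\to\infty}\lim_{k\to\infty}P_k\big(T_{F_j(y)}v\big)(\varphi(y))
\end{equation}
on the set $\mathscr W_y$ of those $v\in\tilde\M_{\varphi(y)}$ for which all these limits exist in $\R$. This set is a vector space and $\lambda_y$ is linear on it.

By \eqref{eq:TF} and Jensen's inequality, $|P_k(T_Fv)(x)|\leq P_k(|v|^p)(x)^{1/p}$ for all $F$, $k$, $x$ and $v$. So a) follows from \eqref{eq:mink}.

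To prove b), fix $v\in\M$. Only countably many sets occur as $F_j(y)$. By \eqref{eq:diff}, for a.e.\ $y$ we therefore have $v\in\tilde\M_{\varphi(y)}$ and, for every $j$, the inner limit in \eqref{eq:formula} exists and equals
\[
f_j(y)\coloneqq\big(T_{F_j(y)}v\big)(\varphi(y)).
\]
Let $\mathcal F_j$ be the $\sigma$-algebra generated by $\varphi$ and $B_1,\ldots,B_j$. Its elements are the finite disjoint unions of sets $F\cap\varphi^{-1}(E)$, with $F$ a cell of the $j$-th partition and $E\in\Sigma_\X$. Thus \eqref{eq:TF} says that $f_j=\E[Tv|\mathcal F_j]$ with respect to $\nu$, and Theorem \ref{thm:mart} gives $f_j\to Tv$ a.e.
\end{proof}

\begin{remark}{\rm
The functionals $\lambda_y$ are explicit. The only use of Choice beyond Countable Dependent Choice is the Hahn--Banach extension in Proposition \ref{prop:crit}. That step can be skipped if $\omega(y)$ is allowed to be defined on a subspace of the fibre, as proposed in \cite[Remark 3.12]{GLP22}.
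\fr}\end{remark}

\section{The general case}\label{se:gen}

We now drop separability and assume, as in \cite[Section 4.3]{GLP22}, that:
\begin{itemize}
\item[-] $p=q=\infty$,
\item[-] $\Sigma_\X$ and $\Sigma_\Y$ have been replaced by their completions, so $\varphi$ need only be measurable with respect to these,
\item[-] $\ell_\X$ and $\ell_\Y$ are liftings of $\mu_\X$ and $\mu_\Y$ compatible through $\varphi$, that is, $\ell_\Y(\varphi^{-1}(E))=\varphi^{-1}(\ell_\X(E))$ for all $E\in\Sigma_\X$.
\end{itemize}

\subsection{The fibres of \texorpdfstring{$\M$}{M}}

A \emph{lifting} $\ell$ of a measure $\mu$ is a Boolean homomorphism that selects one set in each class of $\mu$-a.e.\ equal measurable sets. The rule $\ell(\1_E)\coloneqq\1_{\ell(E)}$ extends, by linearity and uniform approximation, to a linear and monotone map sending each $f\in L^\infty(\mu)$ to an everywhere defined representative $\ell(f)$. The same approximation turns compatibility into
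\begin{equation}\label{eq:comp}
\ell_\Y(h\circ\varphi)=\ell_\X(h)\circ\varphi\qquad\text{for every }h\in L^\infty(\mu_\X).
\end{equation}

The fibres $\ell_\X\M_x$ of \cite[Section 4.3.1]{GLP22}, which go back to \cite{DMLP21}, are Banach spaces equipped with linear maps $\iota_x\colon\M\to\ell_\X\M_x$, written there $v\mapsto\ell_\X(v)_x$. By the definition of their norm,
\begin{equation}\label{eq:liftnorm}
\|\iota_xv\|=\ell_\X(|v|)(x)\qquad\text{for every }x\in\X\text{ and }v\in\M.
\end{equation}
So they form a system of fibres with $\mathscr D_x=\M$. We use nothing else about them. In what follows $(\ell_\X\M_x,\iota_x)$ may be any family satisfying \eqref{eq:liftnorm}, for instance the Hausdorff completions of $\M$ under the seminorms $v\mapsto\ell_\X(|v|)(x)$.

\subsection{The dual of the pullback}

\begin{theorem}\label{thm:gen}
Under the assumptions of this section, $L^\infty_{\sf weak}(\ell_\X\M'_{\varphi(\star)};\mu_\Y)$ is an $L^\infty(\mu_\Y)$-normed module and the map $\mathcal I$ in \eqref{eq:I} is an isomorphism of it onto $(\varphi^*\M)^*$.
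\end{theorem}
\begin{proof}
Given a dominated $T$, put $\mathscr W_y\coloneqq\M$ and $\lambda_y(v)\coloneqq\ell_\Y(Tv)(y)$. Condition b) of Proposition \ref{prop:crit} holds because $\ell_\Y(Tv)$ is a representative of $Tv$. Condition a) holds because $\ell_\Y$ is linear and monotone, so that
\[
|\lambda_y(v)|\leq\ell_\Y(|v|\circ\varphi)(y)\overset{\eqref{eq:comp}}=\ell_\X(|v|)(\varphi(y))\overset{\eqref{eq:liftnorm}}=\|\iota_{\varphi(y)}v\|.\qedhere
\]
\end{proof}

\appendix

\section{Plain averages on \texorpdfstring{$\Y$}{Y} do not suffice}

In the proof of \cite[Theorem 3.11]{GLP22}, in its arXiv version of July 2022, an arbitrary dense sequence is chosen in $\Y$. A functional on a subspace of $\hat\M_{\varphi(y)}$ is then defined by
\begin{equation}\label{eq:plain}
\iota_{\varphi(y)}v\quad\mapsto\quad\lim_{j\to\infty}\fint_{F_j(y)}L(\varphi^*v)\,\d\mu_\Y
\end{equation}
for all $v\in\tilde\M_{\varphi(y)}$ such that the limit exists. The norm of the fibre, however, is computed along the cells of $\X$, and the two kinds of averages agree only outside a null set depending on $v$. The following example shows that \eqref{eq:plain} can be ill defined at every point. This is the reason for the inner limit in \eqref{eq:formula}.

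\begin{example}{\rm
Let $\X=\Y=\{0,1\}^\N$ with the fair coin measure $\mu$, and take $\varphi={\rm id}$, $\M=L^p(\mu)$ and $L(\varphi^*v)=v$. Enumerate $\N$ in two ways: once by alternating two even numbers with one odd number, and once with the parities exchanged. The initial segments $I_m$, $J_m$ of length $m$ satisfy $d_m\coloneqq\#(I_m\setminus J_m)\to\infty$. As dense sequence in $\X$ list, for $m=1,2,\ldots$, first the cylinders that fix the coordinates in $I_m$ and then their unions. Do the same in $\Y$ with $J_m$.

Fix any point $y$. Up to repetitions, the cells $E_k(y)$ and $F_j(y)$ are the cylinders $C_m$ and $D_m$ through $y$ that fix the coordinates in $I_m$ and in $J_m$, respectively. Put
\[
G\coloneqq\bigcup_m(D_m\setminus C_m).
\]
Since both sequences of cylinders decrease, $C_m\cap G$ and $D_m\setminus G$ are contained in $C_m\cap D_m$. This set has measure $2^{-d_m}\mu(C_m)=2^{-d_m}\mu(D_m)$. For $v\coloneqq\1_G$ it follows that $P_k(|v|^p)(y)\to0$, so $\iota_yv=0$, while the limit in \eqref{eq:plain} equals $1$.
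\fr}\end{example}

\section{Removing the assumptions on \texorpdfstring{$\Y$}{Y}}

Formula \eqref{eq:formula} transfers a choice of representatives from $\X$ to $\Y$ by adding countably many sets to $\varphi^{-1}(\Sigma_\X)$. One can go on transfinitely, following the scheme of the classical proofs of the lifting theorem \cite{Mah58,IT61}. The second assertion below also follows from the existence of compatible liftings, \cite[Proposition 4.10]{GLP22}.

\begin{theorem}
Theorem \ref{thm:sep} holds without assuming that $\Y$ is separable, and Theorem \ref{thm:gen} holds without assuming that a lifting $\ell_\Y$ is given.
\end{theorem}
\begin{proof}
For $h\in L^p(\mu_\X)^+$ put $n_x(h)\coloneqq\limsup_kP_kh(x)$ in the first case and $n_x(h)\coloneqq\ell_\X(h)(x)$ in the second. By Jensen's inequality and \eqref{eq:mink}, or by \eqref{eq:liftnorm}, we have $n_x(|v|)\leq\|\iota_xv\|$ for $v\in\mathscr D_x$. Say that $h$ \emph{bounds} $f$ if $|f|\leq h\circ\varphi$ a.e. Conditional expectations refer to the measure $\nu$ from the proof of Theorem \ref{thm:sep}.

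Well-order $\Sigma_\Y=\{B_\alpha:\alpha<\kappa\}$. For $\alpha\leq\kappa$ let $\mathcal F_\alpha$ be generated by $\varphi$ and the sets $B_\beta$ with $\beta<\alpha$. Let $H_\alpha\subset L^1(\nu)$ be the space of classes of $\mathcal F_\alpha$-measurable functions that are bounded by some $h\in L^p(\mu_\X)^+$. We construct by recursion linear functionals $\Lambda^\alpha_y$ on subspaces of $H_\alpha$, each extending the $\Lambda^\beta_y$ with $\beta<\alpha$, such that:
\begin{itemize}
\item[i)] $|\Lambda^\alpha_yf|\leq n_{\varphi(y)}(h)$ whenever $\Lambda^\alpha_yf$ is defined and $h$ bounds $f$,
\item[ii)] for every $f\in H_\alpha$, the value $\Lambda_y^\alpha f$ is defined and equals $f(y)$ for a.e.\ $y$.
\end{itemize}

Each $f\in H_0$ equals $u\circ\varphi$ for a unique $u\in L^p(\mu_\X)$, and $h$ bounds $f$ exactly when $|u|\leq h$. Put $\Lambda^0_yf\coloneqq\lim_kP_ku(\varphi(y))$, where this limit exists in $\R$, in the first case, and $\Lambda^0_yf\coloneqq\ell_\X(u)(\varphi(y))$ in the second.

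For the successor step, let $F\in\{B_\alpha,\Y\setminus B_\alpha\}$ and $f\in H_{\alpha+1}$. Define $f_F\in H_\alpha$ as $\E[\1_Ff|\mathcal F_\alpha]/\E[\1_F|\mathcal F_\alpha]$ where the denominator is positive, and as $\E[f|\mathcal F_\alpha]$ elsewhere. The map $f\mapsto f_F$ is linear, preserves bounds and fixes $H_\alpha$. Also $f_F=f$ a.e.\ on $F$, because on $F$ the function $f$ agrees with an $\mathcal F_\alpha$-measurable one and the denominator is a.e.\ positive. So we can take $\Lambda^{\alpha+1}_yf\coloneqq\Lambda^\alpha_yf_F$, where $F$ is the set containing $y$.

If $\alpha$ is the supremum of a strictly increasing sequence $(\alpha_j)$, put
\[
\Lambda^\alpha_yf\coloneqq\lim_{j\to\infty}\Lambda^{\alpha_j}_y\,\E[f|\mathcal F_{\alpha_j}]
\]
whenever the terms are defined for large $j$ and converge in $\R$. Conditional expectations preserve bounds, which gives i), and Theorem \ref{thm:mart} gives ii). If $\Lambda^\beta_yf$ is defined for some $\beta<\alpha$, the terms are eventually equal to it. For all other limit ordinals we have $H_\alpha=\bigcup_{\beta<\alpha}H_\beta$, and we take the common extension of the $\Lambda^\beta_y$.

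Finally, if $T$ is dominated, then $|v|$ bounds $Tv$. Hence $\lambda_y(v)\coloneqq\Lambda^\kappa_y(Tv)$, on the space of those $v\in\mathscr D_{\varphi(y)}$ for which it is defined, satisfies a) and b) of Proposition \ref{prop:crit}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{DMLP21}
{\sc S.~Di~Marino, D.~Lu\v{c}i\'{c}, and E.~Pasqualetto}, {\em Representation theorems for normed modules}.
\newblock arXiv:2109.03509, 2021.

\bibitem{Gigli14}
{\sc N.~Gigli}, {\em Nonsmooth differential geometry -- an approach tailored for spaces with {R}icci curvature bounded from below}, Mem. Amer. Math. Soc., 251 (2018).

\bibitem{GLP22}
{\sc N.~Gigli, D.~Lu\v{c}i\'{c}, and E.~Pasqualetto}, {\em Duals and pullbacks of normed modules}.
\newblock arXiv:2207.04972, 2022; later published in Israel J. Math. All references and comments in this note concern the arXiv version of July 2022.

\bibitem{Gut93}
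{\sc A.~E. Gutman}, {\em Banach bundles in the theory of lattice-normed spaces. {II}. {M}easurable {B}anach bundles}, Siberian Adv. Math., 3 (1993).

\bibitem{IT61}
{\sc A.~Ionescu~Tulcea and C.~Ionescu~Tulcea}, {\em On the lifting property. {I}}, J. Math. Anal. Appl., 3 (1961), pp.~537--546.

\bibitem{IT69}
{\sc A.~Ionescu~Tulcea and C.~Ionescu~Tulcea}, {\em Topics in the Theory of Lifting}, Springer, 1969.

\bibitem{LPV24}
{\sc M.~Lu\v{c}i\'{c}, E.~Pasqualetto, and I.~Vojnovi\'{c}}, {\em On the reflexivity properties of {B}anach bundles and {B}anach modules}, Banach J. Math. Anal., 18 (2024), Article 7.

\bibitem{Mah58}
{\sc D.~Maharam}, {\em On a theorem of von {N}eumann}, Proc. Amer. Math. Soc., 9 (1958), pp.~987--994.

\bibitem{Wil91}
{\sc D.~Williams}, {\em Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}
\end{document}
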